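\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bv}{\mathbf v}
\newcommand{\cL}{\mathcal L}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}[1]{\medskip\noindent{\it Proof of #1.}}
\newcommand{\pend}{\hfill$\Box$\medskip}

\begin{document}

\title[Optimal regularity for copolymers with adsorption]{Optimal regularity in the localized phase of disordered copolymers with adsorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a directed polymer that interacts, through IID charges, with two solvents and with the interface between them. Its free energy is known to be infinitely differentiable in the localized phase, and of Gevrey class $3$ in the special case of the pinning model.

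We show that the exact Gevrey order on the localized phase is $2$. This holds for every regularly varying excursion law and every pair of nondegenerate charge distributions with an exponential moment. The obstruction is a Griffiths singularity at zero solvent coupling. There the derivative of even order $r$ has size $(r!)^2(2/(\pi\kappa)+o(1))^r$, and we identify $\kappa$ through a large deviation rate.

When the excursion exponent $\alpha$ is smaller than $2$, the two classical submodels are more regular than the full model. The pinning model and the copolymer with binary charges are in every Gevrey class above $1+\alpha/2$, which equals $7/4$ for the simple random walk. This follows from a deterministic zero-free region for inhomogeneous partition functions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Solvents, adsorption and rare regions}
The monomers of a copolymer differ in their affinity for the surrounding solvents. Near an interface between two solvents the chain can lower its energy by crossing often, and impurities on the interface may attract or repel it. The basic example is a simple random walk observed at even times, with independent symmetric charges $\pm1$ on the monomers and on the sites of the interface.

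When the gain in energy beats the loss of entropy, the chain is localized. Even then, the environment may contain arbitrarily long stretches along which the chain leaves the interface. These stretches are exponentially rare, and they do not prevent the free energy from being smooth. We determine how much regularity they allow.

\subsection{The model}
We consider the model of \citet{GT}. The excursion lengths have a law
\[
K(n)=L(n)/n^{\alpha}>0,\qquad \textstyle\sum_{n\ge1}K(n)=1,
\]
with $\alpha\ge1$ and $L$ slowly varying. The simple random walk has $\alpha=3/2$.

The charges $\omega=(\omega_t)_{t\in\mathbb Z}$ and $\tilde\omega=(\tilde\omega_t)_{t\in\mathbb Z}$ are two independent IID sequences, with joint law $\bbP$. They are centered and have unit variance. We assume only that $\bbE e^{c(|\omega_1|+|\tilde\omega_1|)}<\infty$ for some $c>0$. For $\bv=(\lambda,h,\tilde\lambda,\tilde h)\in\mathbb R^4$ put
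\[
y_t=\omega_t+h,\qquad \xi_t=\lambda y_t,\qquad Y(s,t)=\sum_{s<u\le t}\xi_u,\qquad w_t=e^{\tilde\lambda(\tilde\omega_t+\tilde h)} .
\]

A configuration on $[s,t]$ consists of contacts $s=t_0<\dots<t_j=t$ and of a sign for each excursion $(t_{i-1},t_i]$. All the monomers of an excursion carry its sign. An excursion $(u,v]$ of sign $\pm$ has weight $\frac12K(v-u)e^{\pm Y(u,v)}w_v$, and these weights multiply. Summing over the signs gives the partition function
\[
Z_{s,t}=\sum_{s=t_0<\dots<t_j=t}\ \prod_{i=1}^j k(t_{i-1},t_i)\,w_{t_i},
\qquad k(u,v)=K(v-u)\cosh Y(u,v).
\]
We set $Z_{s,s}=1$ and $\hat Z_{s,t}=Z_{s,t}/w_t$.

\subsection{The free energy and the localized phase}
By superadditivity the limit
\[
f(\bv)=\lim_{n\to\infty}\tfrac1n\,\bbE\log Z_{0,n}
\]
exists. It is continuous, even in $\lambda$, and at least $|\lambda h|$. The localized phase is the open set
\[
\cL=\{\bv\in\mathbb R^4:\ f(\bv)>|\lambda h|\}.
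\]
It is customary to take $\lambda,h,\tilde\lambda\ge0$ and to subtract $\lambda h$ from $f$. This does not affect the results below. The case $\lambda=0$ is the \emph{pinning model}, and the case $\tilde\lambda=0$ is the \emph{copolymer}.

A smooth function on an open set is of \emph{Gevrey class $s$} if, on each compact subset, all its derivatives of order $r$ are bounded by $C^{r+1}(r!)^s$, with $C$ independent of $r$. Class $1$ means real analytic.

\subsection{Earlier work}
The rigorous study of the copolymer began with \citet{Sinai}, \citet{AZ} and \citet{BdH}. \citet[Theorem 2.1]{GT} proved that $f$ is infinitely differentiable on $\cL$, assuming a concentration inequality for the charges. They combined decay of correlations with a method of \citet{vDKP}.

For the pinning model, \citet[Theorem 1.1]{GZ} proved that $\tilde h\mapsto f$ is of Gevrey class $3$ in the localized phase, under our moment assumption. They also raised the problem of finding the optimal class. \citet{GLZ} obtained class $3$ for correlated Gaussian charges.

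That rare regions can destroy analyticity was discovered by \citet{Griffiths} for dilute ferromagnets at zero field. \citet{Harris} described the singularity as a cut of exponentially small weight along the imaginary axis. \citet{KM} predicted a Griffiths singularity in $\tilde h$ for the pinning model. \citet{GG} established one, of Gevrey order $3/2$, for a reduced model with $\alpha=3/2$, in which infinite charges cut the chain into independent homogeneous pieces.

\section{Main results}

\subsection{The exact Gevrey order}

\begin{theorem}\label{th:main}
For every $K$ and every pair of charge distributions as above, $f$ is of Gevrey class $2$ on $\cL$, jointly in the four parameters. It is not of Gevrey class $s$ on $\cL$ for any $s<2$.
\end{theorem}

In particular $f$ is never analytic on the whole of $\cL$. No distribution is excluded: the theorem covers symmetric binary charges as well as Gaussian ones.

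\subsection{The Griffiths singularity}
The second half of Theorem \ref{th:main} comes from an asymptotic formula. Fix $\bv=(0,h,\tilde\lambda,\tilde h)\in\cL$ and define
\begin{equation}\label{eq:I}
I=\lim_{\eps\downarrow0}\ \liminf_{n\to\infty}\ -\frac1n\log\bbP\big(\hat Z_{0,n}\le e^{\eps n}\big).
\end{equation}
This is the cost per site of a stretch on which the pinning model gains no free energy. Let $\Lambda(u)=\log\bbE e^{uy_1}$ and
\begin{equation}\label{eq:kappa}
\kappa=\sup\big\{u\ge0:\ \max(\Lambda(u),\Lambda(-u))\le I\big\}.
\end{equation}
For example, $\kappa=\sqrt{h^2+2I}-|h|$ if $\omega_1$ is Gaussian.

\begin{theorem}\label{th:sing}
Let $\bv=(0,h,\tilde\lambda,\tilde h)\in\cL$ and suppose that $\bbP(w_1<1)>0$. Then $I$ and $\kappa$ belong to $(0,\infty)$. The odd $\lambda$-derivatives of $f$ vanish at $\bv$ and, as $r\to\infty$ along even integers,
\begin{equation}\label{eq:sing}
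\partial_\lambda^r f(\bv)=(-1)^{r/2-1}\,(r!)^2\Big(\frac{2}{\pi\kappa}+o(1)\Big)^{r}.
\end{equation}
\end{theorem}

The hypothesis says only that some sites of the interface are repulsive.

\begin{remark}
The mechanism is that of \citet{Griffiths} and \citet{Harris}, with a long excursion acting as a large spin. Their analysis uses dilution, which decouples the rare regions, and the Lee--Yang theorem, which prevents cancellations. Neither tool is available here. We show instead that the zeros closest to the origin are imaginary, and that the others are too far away to cancel them.
\end{remark}

\subsection{The pinning model and the copolymer}
The singularity \eqref{eq:sing} involves both interactions. With only one of them, the order can drop below $2$.

\begin{theorem}\label{th:below}
Let $\alpha<2$ and $s>1+\alpha/2$.
\begin{enumerate}
\item For every $\tilde\lambda$, the map $\tilde h\mapsto f(0,0,\tilde\lambda,\tilde h)$ is of Gevrey class $s$ in the localized phase.
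\item Suppose that $\omega_1$ is bounded. Then $(\lambda,h)\mapsto f(\lambda,h,0,0)$ is of Gevrey class $s$ on the part of the localized phase where $-h$ is outside the support of the law of $\omega_1$.
\end{enumerate}
\end{theorem}

For charges $\pm1$, part (2) covers the whole localized phase of the copolymer, because $Z_{0,n}\le e^{|Y(0,n)|}$ when $|h|\ge1$. We do not know whether the exponent $1+\alpha/2$ is optimal, and we prove no lower bound for the two submodels.

Theorem \ref{th:below} rests on a deterministic result. In it, $Z_{0,n}$ is viewed as a function of complex variables $\xi_t$ and $\log w_t$, $1\le t\le n$.

\begin{theorem}\label{th:zeros}
Let $\gamma>\alpha/2$ and $0<a<b$. There is $c>0$ such that, for every $n$, we have $Z_{0,n}\ne0$ in each of the following cases:
\begin{enumerate}
\item $\xi_t=0$ and $|\operatorname{Im}\log w_t|\le cn^{-\gamma}$ for all $t$, with no restriction on $|w_t|$;
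\item $w_t=1$, $a\le|\operatorname{Re}\xi_t|\le b$ and $|\operatorname{Im}\xi_t|\le cn^{-\gamma}$ for all $t$.
\end{enumerate}
\end{theorem}

Positivity of the weights alone gives a zero-free region of width $c/n$.

\subsection{Finite-size corrections}
Let $R_n$ be the partition function of a ring of $n$ sites. That is, we extend $n$ consecutive charges periodically and sum the weights over all nonempty contact sets in $\mathbb Z/n\mathbb Z$. A single contact gives one excursion of length $n$. The following refinement of \citet[Theorem 2.8]{GT} lets us pass from finite systems to $f$.

\begin{proposition}\label{th:fs}
There is a function $f_{\rm b}$ on $\cL$ such that, with constants that are locally uniform in $\bv\in\cL$,
\[
\bbE\log Z_{0,n}=nf(\bv)-f_{\rm b}(\bv)+O(e^{-cn}),\qquad \bbE\log R_n=nf(\bv)+O(e^{-cn}).
\]
\end{proposition}

\subsection{Conventions}
The constants $c,C\in(0,\infty)$ may change from line to line. The bounds on $K$ in Lemma \ref{lem:K} are used throughout. So are the inequality $Z_{s,t}\ge Z_{s,x}Z_{x,t}$ and the estimate
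\begin{equation}\label{eq:exc}
\bP\big((s,t]\text{ is an excursion}\big)\le k(s,t)/\hat Z_{s,t}.
\end{equation}
Here $\bP$ is the polymer measure on an interval or on a ring, and \eqref{eq:exc} follows by conditioning on contacts at $s$ and $t$.

\section{Finite-size corrections}

Put $g_{s,t}=e^{|Y(s,t)|}/Z_{s,t}$. For $a<0<b$, let $p_{a,b}=Z_{a,0}Z_{0,b}/Z_{a,b}$ be the probability of a contact at $0$. We use inverse moments of the partition function, as in \citet{AZ}, and two independent copies of the polymer, as in \citet{GT}.

\begin{lemma}\label{lem:mix}
Every point of $\cL$ has a neighborhood on which, for some fixed $q\in(0,1]$, $c$ and $C$,
\begin{equation}\label{eq:g}
\bbE\, g_{0,n}^q\le Ce^{-cn}.
\end{equation}
Moreover there is a random variable $p_\infty$ such that
\begin{equation}\label{eq:mix}
\bbE\sup_{a\le-n,\ b\ge n}|p_{a,b}-p_\infty|\le Ce^{-cn}.
\end{equation}
\end{lemma}

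We also need the following consequence of $\cosh(x+x')\le e^{|x|}\cosh x'$:
\begin{equation}\label{eq:split}
k(s,v)\le C\,g_{s,x}\,Z_{s,x}\,k(x,v)\qquad\text{for }s<x<v .
\end{equation}

\pf{Proposition \ref{th:fs}}
Build the ring from the charges in $(-n/2,n/2]$, and let $p_n$ be its probability of a contact at $0$. The variable $w_tg_{s,t}$ is independent of $w_t$, so it also satisfies \eqref{eq:g}. Hence, by \eqref{eq:exc}, the averaged probability that $[-3n/8,-n/8]$ or $[n/8,3n/8]$ contains no contact is $O(e^{-cn})$. Given the outermost contacts $a,b$ in these two windows, the probability of a contact at $0$ is $p_{a,b}$. So \eqref{eq:mix} gives $\bbE|p_n-p_\infty|\le Ce^{-cn}$.

Apply \eqref{eq:split} with $x=0$ to the excursion that jumps over $0$. This gives
\[
1/p_{a,b}\le1+C\sum_{s<0}g_{s,0}.
\]
The same holds for $1/p_n$, with periodic charges and $-n<s<0$. Thus $p_{a,b}^{-q}$, $p_n^{-q}$ and $p_\infty^{-q}$ have bounded expectations. We now use
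\[
|\log p-\log p'|\le\frac2q\Big(\frac{|p-p'|}{\min(p,p')}\Big)^{q/2}
\]
and the Cauchy--Schwarz inequality. With $f_{\rm b}=-\bbE\log p_\infty$, we find that both $\bbE\log p_n$ and $\bbE\log p_{-n,n}$ equal $-f_{\rm b}+O(e^{-cn})$.

Let $A_n=\bbE\log Z_{0,n}+f_{\rm b}$. The definition of $p_{-n,n}$ yields $A_{2n}=2A_n+O(e^{-cn})$. Iterating this along $n,2n,4n,\dots$ gives $A_n=nf+O(e^{-cn})$. Finally, $\bbE\log R_n=\bbE\log Z_{0,n}-\bbE\log p_n=A_n+O(e^{-cn})$.
\pend

\pf{Lemma \ref{lem:mix}}
We have $n^{-1}\bbE\log g_{0,n}\to|\lambda h|-f<0$. Choose $m$ with $\bbE\log g_{0,m}<0$. For small $q$ we then have $\bbE g_{0,m}^q<1$, and by dominated convergence this holds uniformly near the given point. Since $g_{s,t}\le g_{s,x}g_{x,t}$ with independent factors, \eqref{eq:g} follows.

Fix $a<0$. Read from right to left, the contacts on $[a,b]$ form a Markov chain started at $b$. It jumps from $v$ to $s\in[a,v)$ with probability proportional to $Z_{a,s}k(s,v)$. For $1\le x\le b$, let $S$ be its first position not exceeding $x$. By \eqref{eq:split},
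\begin{equation}\label{eq:over}
\bP(S=s)\le Cg_{s,x}\,\bP(S=x)\qquad(s<x).
\end{equation}
Also $p_{a,b}=\bE\,p_{a,S}$, with the conventions $p_{a,0}=1$ and $p_{a,s}=0$ for $s<0$.

For $x\ge1$, let $D_x$ be the supremum of $|p_{a,b}-p_{a,b'}|$ over $a<0$, over $b,b'\ge x$, and over all values of the charges to the right of $x$. Put $D_x=1$ for $x\le0$. Then $D_x$ is nonincreasing in $x$ and depends only on the charges up to $x$.

Run independent chains from $b$ and $b'$. The difference $|p_{a,S}-p_{a,S'}|$ is at most $D_{\min(S,S')}$, and it vanishes if $S=S'=x$. So \eqref{eq:over} gives, for every $\ell\ge1$,
\[
D_x\le\Big[1-\Big(1+C\sum_{j=1}^{\ell}g_{x-j,x}\Big)^{-2}\Big]D_{x-\ell}+C\sum_{j>\ell}g_{x-j,x}^q\,D_{x-j}.
\]
In each term the two factors are independent. By \eqref{eq:g}, the bracket has expectation at most $1-\rho$, with $\rho>0$ independent of $\ell$. Hence
\[
\bbE D_x\le(1-\rho)\,\bbE D_{x-\ell}+C\sum_{j>\ell}e^{-cj}\,\bbE D_{x-j}.
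\]
Choose $\ell$ with $C\sum_{j>\ell}e^{-cj/2}\le\rho/2$. Then choose $c'\in(0,c/2]$ with $(1-\rho)e^{c'\ell}\le1-\rho/2$. By induction, $\bbE D_x\le e^{-c'x}$. Reflection gives the same bound for the dependence on $a$, and \eqref{eq:mix} follows.
\pend

\section{Regularity of the free energy}

Let $G_n$ be the event that the charges of the ring satisfy $\sum_t(|\omega_t|+|\tilde\omega_t|)\le3n$. Then $\bbP(G_n^c)\le e^{-cn}$. Define
\begin{equation}\label{eq:fn}
f_n(\bv)=\tfrac1n\,\bbE[\log R_n;\,G_n].
\end{equation}

\pf{Theorem \ref{th:main}}
Locally in $\bv$ we have $|\log R_n|\le Cn+C\sum_t(|\omega_t|+|\tilde\omega_t|)$. So Proposition \ref{th:fs} gives $|f_n-f|\le Ce^{-cn}$, locally uniformly on $\cL$.

On $G_n$, a complex change of the parameters of size $c/n$ changes the energy of every signed configuration by at most $1/2$. It therefore multiplies $R_n$ by a factor within $e^{1/2}-1<1$ of $1$. Thus $f_n$ extends to a bounded holomorphic function on polydiscs of radius $c/n$. Lemma \ref{lem:approx}, with $\gamma=1$, shows that $f$ is of Gevrey class $2$. It also gives
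\begin{equation}\label{eq:err}
|\partial_\lambda^r(f-f_n)(\bv)|\le C^{r+1}(r!)^2e^{-cn}.
\end{equation}

For the second assertion we need one point at which Theorem \ref{th:sing} applies. Take $\lambda=0$, $\tilde\lambda>0$, and $\tilde h>0$ so small that $\bbP(\tilde\omega_1<-\tilde h)>0$. By Jensen's inequality, $f$ is at least the free energy of the homogeneous pinning model with reward $\tilde\lambda\tilde h>0$. That free energy is positive because $\sum_nK(n)=1$. So the point lies in $\cL$.
\pend

\begin{remark}
A singularity common to all charge distributions cannot lie in $\{\lambda\tilde\lambda\neq0\}$. Indeed, for Gaussian charges write $n^{-1}\bbE\log R_n$ as an integral in the variables $\xi_t$ and $\log w_t$. The parameters then appear only in the density. If $\lambda\tilde\lambda\ne0$, the integral extends holomorphically to a fixed complex neighborhood, with bound $C^n$. By Proposition \ref{th:fs} and \eqref{eq:two}, it converges uniformly on a smaller one, so $f$ is analytic there.
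\end{remark}

\section{The Griffiths singularity}

\subsection{Reduction to the zeros on a ring}
Fix $\bv$ as in Theorem \ref{th:sing}. By \eqref{eq:g} and Markov's inequality, $I>0$. If all $w_t\le1$ then $\hat Z_{0,n}\le1$, so $I\le-\log\bbP(w_1\le1)<\infty$. Since $y_1$ is nondegenerate and has an exponential moment, $0<\kappa<\infty$.

Let $r$ be a large even integer and put
\[
N=\lfloor r\log^2r\rfloor,\qquad\Gamma=\log^4r,\qquad C_0=3+|h|.
\]
On $G_N$ we have $\sum_t|y_t|\le C_0N$. In this section $\bP$ is the polymer measure on the ring of $N$ sites at $\lambda=0$. Under $\bP$, given the contacts, the signs are independent and fair.

For an arc $J=(s,t]$ with $1\le t-s\le N$, let $\sigma(J)=\sum_{u\in J}y_u$. Let $M=\sum_J\pm\sigma(J)$, where the sum runs over the excursions, each taken with its sign. Then
\[
\phi(\lambda):=\frac{R_N(\lambda)}{R_N(0)}=\bE\cosh(\lambda M)=\bE\prod_J\cosh(\lambda\sigma(J)).
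\]
Let $t_*\in(0,\infty]$ be the smallest $t>0$ with $\phi(\ii t)=0$.

Call an arc $(s,t]$ \emph{free} if $\hat Z_{s,t}\le e^{2\Gamma}$. Let $V$ be the maximum of $\sum_J|\sigma(J)|$ over families of at most $C_0N/\sqrt r$ disjoint free arcs, and set
\[
T=V+r/\log r .
\]

\begin{lemma}\label{lem:T}
$\bbE\,T^r\le r!\,(1/\kappa+o(1))^r$.
\end{lemma}

\begin{lemma}\label{lem:axis}
Fix $\beta\in(0,\pi/2)$. For large $r$, on $G_N$, every zero $\zeta$ of $\phi$ with $|\zeta|\le3/T$ is purely imaginary and satisfies $|\zeta|>\beta/T$.
\end{lemma}

\begin{lemma}\label{lem:low}
$\bbE[t_*^{-r};G_N]\ge r!\,(2/(\pi\kappa)-o(1))^r$.
\end{lemma}

\pf{Theorem \ref{th:sing}}
The odd derivatives vanish because $f$ is even in $\lambda$. On $G_N$ the function $\phi$ is entire, with $\phi(0)=1$ and $|\phi(\lambda)|\le e^{C_0N|\lambda|}$. By Hadamard's factorization,
\[
\Sigma_r:=\frac{(-1)^{r/2-1}}{(r-1)!}\,(\log\phi)^{(r)}(0)=\sum_\zeta(\ii/\zeta)^r,
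\]
where the zeros are counted with multiplicity. By Jensen's formula there are at most $eC_0N\rho$ zeros in $|\zeta|\le\rho$. Hence $\sum_{|\zeta|\ge\rho}|\zeta|^{-r}\le CN\rho^{-r}$ for $\rho\le1$.

Every imaginary zero contributes a positive term to $\Sigma_r$. Lemma \ref{lem:axis} therefore gives
\[
t_*^{-r}-CN(T/3)^r\le\Sigma_r\le CN(T/\beta)^r .
\]
We take expectations and use Lemmas \ref{lem:T} and \ref{lem:low}. Since $1/3<2/\pi$ and $\beta$ may be taken arbitrarily close to $\pi/2$,
\[
\bbE[\Sigma_r;G_N]=r!\,\big(2/(\pi\kappa)+o(1)\big)^r .
\]
By \eqref{eq:fn}, this is \eqref{eq:sing} with $f_N$ in place of $f$. By \eqref{eq:err} and the choice of $N$, the difference $\partial_\lambda^r(f-f_N)(\bv)$ tends to $0$.
\pend

\subsection{Location of the zeros}

\pf{Lemma \ref{lem:T}}
Fix $\kappa'\in(0,\kappa)$. By convexity there is $I'\in(0,I)$ with $\Lambda(\pm\kappa')\le I'$. Thus $\bbE e^{\kappa'|\sigma(J)|}\le2e^{I'|J|}$.

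By \eqref{eq:I} there are $\eps>0$ and $n_0$ such that $\bbP(\hat Z_{0,n}\le e^{\eps n})\le e^{-I'n}$ for $n\ge n_0$. It follows that
\[
\bbP(J\text{ is free})\le e^{C\Gamma-I'|J|}
\]
for every arc $J$, this bound being trivial when $|J|\le\max(n_0,2\Gamma/\eps)$.

Freeness depends only on $\tilde\omega$, and $\sigma$ depends only on $\omega$. Disjoint arcs carry independent charges, and there are $N^2$ arcs. Therefore
\[
\bbE e^{\kappa'V}\le\sum_{j\le C_0N/\sqrt r}\big(2N^2e^{C\Gamma}\big)^j=e^{o(r)}.
\]
We conclude with $T^r\le r!\,(\kappa')^{-r}e^{\kappa'T}$.
\pend

\pf{Lemma \ref{lem:axis}}
We first show that
\begin{equation}\label{eq:MT}
\bP(|M|>T)\le e^{-\Gamma}.
\end{equation}
By \eqref{eq:exc}, all excursions are free except with probability $N^2e^{-2\Gamma}$. At most $C_0N/\sqrt r$ excursions have $|\sigma(J)|>\sqrt r$. If they are free, they contribute at most $V$ to $|M|$. The other excursions satisfy $\sum\sigma(J)^2\le C_0N\sqrt r$. By Hoeffding's inequality for the signs, they contribute more than $r/\log r$ with probability at most $2\exp(-c\sqrt r/\log^4r)$. This proves \eqref{eq:MT}.

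Let $m_2=\bE[M^2;|M|\le T]$. Since $|M|\le C_0N$ and $T\ge r/\log r$,
\[
\bE\big[M^2e^{3|M|/T};|M|>T\big]\le(C_0N)^2e^{3C_0\log^3r-\Gamma}=o(1).
\]
Suppose that $\phi(\zeta)=0$, with $\zeta=x+\ii t$ and $|\zeta|\le3/T$. Then
\[
1=|\phi(\zeta)-1|\le9T^{-2}(e^3m_2+o(1)),
\]
so $m_2\ge1$. If $xt\ne0$, we get the contradiction
\[
0=\frac{\operatorname{Im}\phi(\zeta)}{xt}=\bE\Big[M^2\,\frac{\sinh xM}{xM}\,\frac{\sin tM}{tM}\Big]\ge\frac{\sin3}{3}\,m_2-o(1)>0 .
\]
As $\phi\ge1$ on the real axis, we must have $x=0$. Finally, if $|t|\le\beta/T$, then \eqref{eq:MT} gives $\phi(\ii t)\ge(1-e^{-\Gamma})\cos\beta-e^{-\Gamma}>0$.
\pend

\subsection{The cost of a long excursion}
The event in \eqref{eq:I} does not force the polymer to leave the interface. We show that a much stronger event has no larger exponential cost. For an interval $B$ let
\[
\Xi(B)=\sum_{\emptyset\ne\{t_1<\dots<t_j\}\subset B}w_{t_1}\prod_{i=2}^jK(t_i-t_{i-1})\,w_{t_i}.
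\]
Fix $0<w_-<w_+<1$ with $\bbP(w_1\le w_-)>0$.

\begin{lemma}\label{lem:deloc}
For every $\eta>0$ we have $\bbP\big(K(n)\,\Xi((0,n])\le\eta\big)\ge e^{-In-o(n)}$.
\end{lemma}

\pf{Lemma \ref{lem:low}}
Fix $\kappa'>\kappa$, and let $\Lambda^*$ be the Legendre transform of $\Lambda$. By \eqref{eq:kappa} and convex duality there is $m\neq0$ with
\[
\Lambda^*(m)+I<\kappa'|m|.
\]
Replacing $y$ by $-y$ does not change $\phi$, so we assume $m>0$. Let $\delta>0$ be small, and put $n=\lfloor r/(\kappa m)\rfloor$ and $\ell=\lfloor\sqrt r\rfloor$. Constants may depend on $m$. They depend on $\delta$ only where this is indicated.

Split the ring into $B=(0,n]$, two adjacent margins of $\lceil\delta n\rceil$ sites each, and the remaining arc $O$. With $\eta=\eta(\delta)$ to be chosen, consider these independent events:
\begin{enumerate}
\item $K(n)\Xi(B)\le\eta$;
\item $w_t\le w_-$ on the margins;
\item $w_sZ_{s,s+\ell}\ge e^\Gamma$ whenever $[s,s+\ell]\subset O$;
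\item $|\sigma(B)-mn|<\delta n$;
\item the sum of $|y_t|$ over the margins is at most $3C_0\delta n$, and $|y_t|\le\log^2r$ on $O$.
\end{enumerate}
The probability of (3) tends to $1$ by \eqref{eq:g}. That of (5) tends to $1$ by the moment assumption. For (1) we use Lemma \ref{lem:deloc}, and for (4) the lower bound in Cram\'er's theorem. Thus the intersection has probability at least
\begin{equation}\label{eq:cost}
\exp\big(-(\kappa'/\kappa+C\delta)\,r\big).
\end{equation}
This remains true after intersecting with $G_N$, because $N/r\to\infty$. Fix an environment in this intersection.

An excursion $(s',t']$ that jumps over an interval $[s,s+\ell]\subset O$ has $\hat Z_{s',t'}\ge N^{-C}e^\Gamma$. So, by \eqref{eq:exc}, every such interval contains a contact with $\bP$-probability $1-o(1)$.

Condition on a nonempty set of contacts in $O$. Let $s$ and $t$ be those nearest to $B$ on the left and on the right. We compare the configurations that touch $B$ with the single excursion $(s,t]$. By (2) and \eqref{eq:conv}, the conditional probability of touching $B$ is at most
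\[
C\,\Xi(B)\max_{u\le v\in B}\frac{K(u-s)K(t-v)}{K(t-s)}\le C_\delta\,K(n)\,\Xi(B).
\]
Here we used that $u-s$ and $t-v$ are both at least $\delta n$, and that the larger one is at least $\delta(t-s)/3$. Take $\eta=\delta/(2C_\delta)$.

With $\bP$-probability at least $1-\delta$, then, one excursion $J_0$ covers $B$, and no excursion has more than $2\ell+2$ monomers in $O$. On this event, (4) and (5) give
\[
|\sigma(J_0)-mn|\le C\delta n,\qquad\sum_{J\ne J_0}\sigma(J)^2\le C\delta^2n^2+C\ell N\log^4r\le C\delta^2n^2 .
\]
Let $t_0=(1+\sqrt\delta)\pi/(2mn)$. For small $\delta$ these bounds imply $\cos(t_0\sigma(J_0))\le-\sqrt\delta$ and $\prod_{J\ne J_0}\cos(t_0\sigma(J))\ge1/2$. Hence
\[
\phi(\ii t_0)\le-(1-\delta)\sqrt\delta/2+\delta<0,
\]
and so $t_*<t_0$. Thus $\bbE[t_*^{-r};G_N]$ is at least $t_0^{-r}$ times \eqref{eq:cost}. We apply Stirling's formula, and let $\delta\downarrow0$ and then $\kappa'\downarrow\kappa$.
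\pend

\pf{Lemma \ref{lem:deloc}}
Let $B_i=((i-1)n,in]$ and $X_i=K(n)\Xi(B_i)$. Fix a small $\delta>0$.

\smallskip\noindent{\it Step 1: $X_1$ is bounded with the required probability.}
There is $c_1\in(0,1)$, independent of $n$, such that $K(v-u)\ge c_1^{i'-i}K(n)$ whenever $u\in B_i$, $v\in B_{i'}$ and $i<i'$. For $l\in B_{j+1}$, keep in $\hat Z_{0,l}$ only the configurations that visit exactly those blocks among $B_1,\dots,B_j$ for which $X_i>1$. This gives
\[
\hat Z_{0,l}\ge c_1^{j+1}K(n)\prod_{i=1}^j\max(1,X_i).
\]
Apply Markov's inequality to $\hat Z_{0,l}^{-\delta n}$. Letting $l\to\infty$ and $\eps\downarrow0$ in \eqref{eq:I}, with $n$ fixed, we obtain for every $A\ge1$
\[
c_1^{\delta n}e^{-In}\le\bbE\big[\max(1,X_1)^{-\delta n}\big]\le\bbP(X_1\le A)+A^{-\delta n}.
\]
Choose $A,W\ge1$ so large that $A^{-\delta}$ and $2\,\bbP(w_1>W)^\delta$ are both at most $c_1^\delta e^{-I}/4$. Let $E$ be the event that $X_1\le A$ and that at most $\delta n$ sites of $B_1$ have $w_t>W$. Then $\bbP(E)\ge\frac12c_1^{\delta n}e^{-In}$.

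\smallskip\noindent{\it Step 2: lowering a few weights makes $X_1$ small.}
On $E$, first replace by $w_-$ all the weights that exceed $W$. Call a site \emph{high} if its current weight exceeds $w_+$. For fixed $j_0$, the contact sets with at most $j_0$ high sites contribute at most $(W/w_+)^{j_0}n/(1-w_+)$ to $\Xi(B_1)$.

Recall that $nK(n)\to0$. So for large $n$, as long as $X_1>\eta$, at least half of $\Xi(B_1)$ comes from sets with more than $j_0$ high sites. Some high site then belongs to sets that carry a fraction at least $j_0/(2n)$ of $\Xi(B_1)$. Lowering its weight to $w_-$ multiplies $X_1$ by at most
\[
1-(1-w_-/w_+)\,j_0/(2n).
\]
Choose $j_0$ with $A\exp(-(1-w_-/w_+)j_0\delta/2)\le\eta$. After at most $\lceil\delta n\rceil$ such operations we reach $X_1\le\eta$.

\smallskip\noindent{\it Step 3: the cost of the changes.}
For $D\subset B_1$, let $E_D$ be the event that $X_1\le\eta$ once the weights on $D$ are replaced by $w_-$. It is independent of the charges in $D$, so by monotonicity
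\[
\bbP(X_1\le\eta)\ge\bbP(E_D)\,\bbP(w_1\le w_-)^{|D|}.
\]
By Step 2, the events $E_D$ with $|D|\le3\delta n$ cover $E$. There are at most $e^{Cn\delta\log(1/\delta)}$ of them. Hence $\bbP(X_1\le\eta)\ge e^{-In-Cn\delta\log(1/\delta)}$ for large $n$, and $\delta$ is arbitrary.
\pend

\section{The zero-free region}

\pf{Theorem \ref{th:below}}
We may assume $s\le2$. Put $\gamma=s-1$. Let $x$ be a real value of the relevant parameters, ranging in a small open set. By Theorem \ref{th:zeros}, for every realization of the charges, $\log(Z_{0,n}(z)/Z_{0,n}(x))$ is holomorphic on a polydisc of radius $cn^{-\gamma}$ about $x$. Its real part is at most $Cn$. By the Borel--Carath\'eodory inequality on complex lines through $x$, its modulus is at most $Cn$ on the polydisc of half the radius. By Proposition \ref{th:fs}, Lemma \ref{lem:approx} therefore applies to $\varphi_n=\bbE\log Z_{0,n+1}-\bbE\log Z_{0,n}$.
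\pend

\subsection{Blocks and phases}
We turn to Theorem \ref{th:zeros}. We may assume that $\gamma=\alpha/2+6\eps$ with $0<\eps\le1/3$. We may also assume that $n$ is large, since bounded values of $n$ are handled by making $c$ small.

Let $\theta_t$ be the imaginary parts, so that $|\theta_t|\le n^{-\gamma}$. From now on $Z$, $Y$ and $w$ are computed with the real parts only. In case (1) we give every excursion the sign $+$, drop the factor $1/2$ from its weight, and ignore the sign $-$ in what follows.

Let $\bP_t$ be the polymer measure on $[0,t]$. Read from right to left, the contacts and signs form a Markov chain, whose transitions do not depend on $t$. Given that a step from $v$ has sign $\pm$, it lands at $s<v$ with probability proportional to $m_s^\pm K(v-s)$, where
\[
m_s^\pm=Z_{0,s}\,e^{\mp Y(0,s)}.
\]
Put $M_t^\pm=\sum_{s=0}^tm_s^\pm$ and $H=n^{3\eps}$.

Let $x_0=0$. Let $x_j$ be the first $t\le n$ with $M_t^\pm\ge HM_{x_{j-1}}^\pm$ for both signs, or $x_j=n$ if there is none. We stop on reaching $n$. The \emph{blocks} are $B_0=\{0\}$ and $B_j=(x_{j-1},x_j]$. For each $j\ge1$ choose a sign $e_j$ such that
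\begin{equation}\label{eq:slow}
M^{e_j}_{x_j-1}<HM^{e_j}_{x_{j-1}}.
\end{equation}

In case (1), a step from $v$ carries the phase $\theta_v$. In case (2), a monomer $u\in B_j$ of sign $\pm$ carries the phase $\theta_u(\pm1-e_j)$, and a step carries the sum of the phases of its monomers. Let $\Phi$ be the total phase and $\psi(t)=\bE_te^{\ii\Phi}$. The complex partition function equals $Z_{0,n}\psi(n)$, up to a factor of modulus one.

Let $S_i$ be the first position of the chain not exceeding $x_i$. Let $\Phi_i$ be the phase collected by the time it gets there.

\begin{lemma}\label{lem:three}
There is an integer $\nu\ge1$, independent of $n$ and of the weights, such that the following holds for large $n$.
\begin{itemize}
\item[(a)] If $t>x_i$ and $1\le l\le i$, then $\bP_t(S_i\le x_{i-l})\le CH^{-l}$.
\item[(b)] If $t\in B_j$ and $j-\nu-1\le i<j$, then $\bE_t|e^{\ii\Phi_i}-1|\le C/H$.
\item[(c)] If $t,t'>x_{i+\nu}$, then the laws of $S_i$ under $\bP_t$ and $\bP_{t'}$ are at total variation distance at most $1-n^{-\eps}$.
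\end{itemize}
\end{lemma}

Given this lemma, we perturb a mixing Markov chain by a small phase, in the spirit of \citet{Nagaev}.

\pf{Theorem \ref{th:zeros}}
Let $\delta=n^{-\eps}$, $\beta=\delta/(4(\nu+1))$ and $\psi_j=\psi(x_j)$, so that $\psi_0=1$. We prove by induction on $j\ge1$ that
\begin{equation}\label{eq:ind}
|\psi_j-\psi_{j-1}|\le2\beta|\psi_{j-1}|,\qquad\operatorname{diam}\psi(B_j)\le\beta|\psi_j| .
\end{equation}
The first inequality implies $\psi(n)\ne0$.

Assume \eqref{eq:ind} for the indices below $j$. Take $t\in B_j$ and $\max(j-\nu-1,0)\le i<j$. The Markov property gives $\psi(t)=\bE_t[e^{\ii\Phi_i}\psi(S_i)]$. By the induction hypothesis, $|\psi|\le2^{l+1}|\psi_i|$ on $B_{i-l}$. Let $\tilde S_i=S_i$ if $S_i\in B_i$, and $\tilde S_i=x_i$ otherwise. By (a) and (b),
\[
\big|\psi(t)-\bE_t\psi(\tilde S_i)\big|\le C|\psi_i|/H .
\]
Note that $1/H=o(\beta\delta)$. Taking $i=j-1$ gives the first inequality in \eqref{eq:ind}.

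Now take $i=\max(j-\nu-1,0)$. By (c), or trivially if $i=0$,
\[
\operatorname{diam}\psi(B_j)\le\big((1-\delta)\beta+C/H\big)|\psi_i|\le\beta(1-\delta/2)|\psi_i| .
\]
Since $|\psi_j|\ge(1-2\beta)^{\nu+1}|\psi_i|\ge(1-\delta/2)|\psi_i|$, the second inequality follows.
\pend

\subsection{The number of excursions in a block}
The exponent $\alpha/2$ comes from the next estimate.

\begin{lemma}\label{lem:count}
Let $N_j$ be the number of steps of sign $e_j$ that start in $B_j$. For every starting point $t$ we have $\bE_tN_j\le C\sqrt{H/K(n)}$.
\end{lemma}

\noindent{\it Proof.}
We drop the superscript $e_j$. For $v\in B_j$, the probability of making a step of sign $e_j$ from $v$ to $s$ has the form
\[
Q(s,v)=m_s\,K(v-s)\,\rho_v,\qquad\rho_v\ge0 .
\]
Put $\rho_v=0$ outside $B_j$. The chain leaves $B_j$ at most once, so
\[
1\ge\sum_v\sum_{s\le x_{j-1}}Q(s,v)\ge cK(n)\,M_{x_{j-1}}\sum_v\rho_v .
\]
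Together with \eqref{eq:slow}, this gives
\begin{equation}\label{eq:prod}
\Big(\sum_{s<x_j}m_s\Big)\Big(\sum_v\rho_v\Big)\le CH/K(n).
\end{equation}

Let $d$ be a power of $2$. Partition $[0,x_j)$ into consecutive intervals $A$ of $d$ sites, the last one possibly shorter. Let $Q_A$ be the sum of $Q(s,v)$ over $s\in A$ and $d\le v-s<2d$. A trajectory makes at most one such step, so $Q_A\le1$. Also $Q_A\le CK(d)\,m(A)\,\rho(A^+)$, where $A^+=A+[d,2d)$. Every site belongs to at most two of the sets $A^+$. By the Cauchy--Schwarz inequality and \eqref{eq:prod},
\[
\sum_AQ_A\le\sum_A\sqrt{Q_A}\le C\sqrt{K(d)}\,\sqrt{H/K(n)} .
\]
The sum of $\sqrt{K(d)}$ over the powers of $2$ is finite.
\pend

\subsection{Proof of Lemma \ref{lem:three}}

\noindent{\it Part (a).}
Condition on the starting point $v>x_i$ and on the sign of the step that reaches $S_i$. Since $K$ is nonincreasing up to a constant factor, the conditional probability is at most
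\[
\frac{\sum_{s\le x_{i-l}}m_s^\pm K(v-s)}{\sum_{x_{i-l}<s\le x_i}m_s^\pm K(v-s)}\le\frac{CM^\pm_{x_{i-l}}}{M^\pm_{x_i}-M^\pm_{x_{i-l}}}\le CH^{-l}.
\]

\smallskip\noindent{\it Typical trajectories and the choice of $\nu$.}
In case (1) we take $\nu=1$ and call every trajectory typical. Consider case (2). Replacing $K(1)$ by $K(1)\cosh a$ gives a homogeneous kernel of total mass larger than $1$, which is dominated by $k$. Hence
\begin{equation}\label{eq:grow}
Z_{s,s+\ell}\ge ce^{c\ell}.
\end{equation}

Inserting contacts at $s$ and $s+\ell$ is at most four-to-one, and it lowers the weight by a factor at most $n^C$. The configurations on $[s,s+\ell]$ of constant sign $e$ have total weight at most $\exp(eY(s,s+\ell))$. So, if $eY(s,s+\ell)\le0$, the probability that all monomers of $(s,s+\ell]$ have sign $e$ is at most $n^Ce^{-c\ell}$.

Let $\ell=\lceil C_1\log n\rceil$ with $C_1$ large. Call a trajectory \emph{typical} if it has no interval $(s,s+\ell]$ of constant sign $e$ with $eY(s,s+\ell)\le0$. Under every $\bP_t$, a trajectory is typical with probability at least $1-1/n\ge1-1/H$. We record three facts.

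First, two typical trajectories cannot have constant and opposite signs on $\ell$ consecutive monomers.

Second, a typical trajectory has no $\ell$ consecutive monomers of sign $-e_j$ inside $B_j$. To see this, let $x_{j-1}<u<v<x_j$. Then
\[
m^{e_j}_u\ge cK(n)M^{e_j}_{x_{j-1}},\qquad m^{e_j}_v\le HM^{e_j}_{x_{j-1}}.
\]
With \eqref{eq:grow}, this gives $e_jY(u,v)\ge c(v-u)-C\log n$. So, for $C_1$ large, $e_jY(s,s+\ell)\ge0$ whenever $(s,s+\ell]\subset B_j$.

Third, $Z_{0,t}\le CZ_{0,t-1}$, and hence $M_t^\pm\le CM_{t-1}^\pm$. So every block $B_j$ with $j\ge1$, except possibly the last, has length at least $c\log H$. We can therefore fix $\nu$ such that $x_{i+\nu-1}\ge x_i+\ell$ whenever $x_{i+\nu}<n$.

\smallskip\noindent{\it Part (b).}
In case (1), $|\Phi_i|\le n^{-\gamma}(N_{i+1}+\dots+N_j)$.

In case (2), a typical trajectory has at most $\ell(1+N_l)$ monomers of sign $-e_l$ in $B_l$. Only these monomers carry a phase. By (a), except with probability $C/H$, the trajectory is typical and only $B_i,\dots,B_j$ contribute to $\Phi_i$.

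In both cases Lemma \ref{lem:count} gives
\[
\bE_t|e^{\ii\Phi_i}-1|\le C/H+Cn^{-\gamma}\log n\,\sqrt{H/K(n)}\le C/H .
\]

\smallskip\noindent{\it Part (c).}
We exchange the ends of two trajectories, a device that goes back at least to \citet{KMcG}. Let $t'<t$, and let $\tau,\tau'$ be independent with laws $\bP_t,\bP_{t'}$. Let $v\to u$ be the step of $\tau$ with $u\le t'<v$.

Call the pair \emph{good} if both trajectories are typical and $u>x_{i+\nu-1}$. By (a), the pair is good with probability at least $1-C/H$. We map each good pair to a pair $(\hat\tau,\hat\tau')$, started at $(t,t')$, in which the two values of $S_i$ are exchanged.

If $u=t'$, we exchange the continuations from $t'$. This preserves the probability and is injective. Otherwise let $v'\to u'$ be the step of $\tau'$ with $u'\le u<v'$, so that
\[
u'\le u<v'\le t'<v .
\]

\emph{Suppose that the two steps have the same sign.} Replace them by $v\to u'$ and $v'\to u$, with that sign, and exchange the continuations. Only the factors $K$ change. Among $v-u$ and $v'-u'$, the larger lies between $(v-u')/2$ and $v-u'$, and the smaller is at least $v'-u$. Since $\alpha\ge1$, \eqref{eq:potter} bounds the ratio of the old probability to the new one:
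\[
\frac{K(v-u)K(v'-u')}{K(v-u')K(v'-u)}\le Cn^{\eps/2}\Big(\frac{v'-u}{v-u}+\frac{v'-u}{v'-u'}\Big).
\]
The image determines $v$ and $u'$, since $v\to u'$ is the step of $\hat\tau$ over $t'$. A preimage is then specified by an excursion $(u,v']$ of $\hat\tau'$ inside $(u',v)$. These excursions are disjoint, and
\[
\frac{v'-u}{v-u}\le\sum_{l=v-v'+1}^{v-u}\frac1l,\qquad\frac{v'-u}{v'-u'}\le\sum_{l=u-u'+1}^{v'-u'}\frac1l .
\]
So the ratios of all these preimages add up to at most $Cn^{\eps/2}\log n$.

\emph{Suppose that the two steps have opposite signs.} This occurs only in case (2). Let $z\le u$ be the largest monomer at which the pair of signs differs from the pair at $v'$. By the first and third facts above, $z>v'-\ell>x_i$.

If $z$ is a contact of both trajectories, exchange the continuations from $z$. Otherwise exactly one of the two signs has changed, so the two excursions containing the monomer $z$ have the same sign. Exchange their left endpoints, together with the continuations. Their right endpoints lie in $[z,v']$, so the probability changes by a factor at most $C\ell^{2\alpha+2}$.

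The image determines $u$, which is still the first position of $\hat\tau$ not exceeding $t'$. Since $z\in(u-\ell,u]$, there are at most $2\ell$ preimages of this kind.

Altogether, for large $n$, the preimages of any pair have total probability at most $n^\eps$ times the probability of that pair. Hence, for every set $A$,
\[
\bP_t(S_i\in A)\,\bP_{t'}(S_i\notin A)\le C/H+n^\eps\,\bP_t(S_i\notin A)\,\bP_{t'}(S_i\in A).
\]
If (c) failed, some $A$ would make both probabilities on the right smaller than $n^{-\eps}$. We would get $(1-n^{-\eps})^2\le C/H+n^{-\eps}$, which is false for large $n$.
\pend

\appendix
\section{Two standard estimates}

\begin{lemma}\label{lem:K}
For every $\eps>0$ there is $C_\eps$ such that, for all integers $1\le m\le n$,
\begin{equation}\label{eq:potter}
C_\eps^{-1}(m/n)^{\alpha+\eps}\le K(n)/K(m)\le C_\eps(m/n)^{\alpha-\eps}.
\end{equation}
Moreover $nK(n)\to0$ and, for every $w\in(0,1)$,
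\begin{equation}\label{eq:conv}
\sum_{j\ge1}w^{j-1}K^{*j}(n)\le C_wK(n).
\end{equation}
\end{lemma}

\noindent{\it Proof.}
Since $K$ is positive, \eqref{eq:potter} is Potter's bound \citep[Theorem 1.5.6]{BGT}. It gives $nK(n)\le C\sum_{l=n}^{2n}K(l)\to0$. Among $j$ increments with sum $n$, one is at least $n/j$. Thus $K^{*j}(n)\le j\max_{n/j\le l\le n}K(l)\le Cj^{\alpha+2}K(n)$, which implies \eqref{eq:conv}.
\pend

The second estimate is a version of Bernstein's method for deducing regularity from a rate of approximation. It uses the two-constants theorem \citep[Chapter 4]{Ransford}. Let $G$ be holomorphic on the unit polydisc of $\mathbb C^d$, with $|G|\le A$. Suppose that $|G|\le a\le A$ at its real points. Applying the theorem in each variable in turn gives
\begin{equation}\label{eq:two}
|G|\le a^{\vartheta}A^{1-\vartheta}\quad\text{on the polydisc of radius }\rho<1,
\end{equation}
where $\vartheta=\vartheta(\rho,d)>0$ and $\vartheta\to1$ as $\rho\to0$.

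\begin{lemma}\label{lem:approx}
Let $U\subset\mathbb R^d$ be open, $0<\gamma\le1$, and $|\varphi_n-\varphi|\le Ce^{-cn}$ on $U$. Suppose that, about every point of $U$, the function $\varphi_n$ extends holomorphically to a polydisc of radius $cn^{-\gamma}$, on which it is bounded by $Cn$. Then $\varphi$ is of Gevrey class $1+\gamma$. Moreover, on each compact subset of $U$, every derivative of order $r$ of $\varphi-\varphi_n$ is bounded by $C^{r+1}(r!)^{1+\gamma}e^{-c'n}$ for some $c'>0$.
\end{lemma}

\noindent{\it Proof.}
Fix a compact subset, and shrink the radii by a constant factor so that the real points of the polydiscs lie in $U$. By \eqref{eq:two}, $|\varphi_{m+1}-\varphi_m|\le Ce^{-2c'm}$ on polydiscs of radius $cm^{-\gamma}$. By Cauchy's estimates, the derivatives of order $r$ of this difference are bounded by
\[
C^{r+1}\,r!\,m^{\gamma r}e^{-2c'm}\le C^{r+1}(r!)^{1+\gamma}e^{-c'm}.
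\]
Summing over $m\ge n$ gives the second claim. The first follows because $\varphi_1$ is analytic.
\pend

\end{document}
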